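\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\de{\partial}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\age}{age}

\begin{document}

\title[Fractional parts of weights]{Fractional parts of weights of isolated singularities and a conjecture of Nguyen--Yasuda}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S25, 14B05, 11L07}

\begin{abstract}
We prove the inequality for fractional parts of the weights of a weighted homogeneous isolated singularity that Nguyen and Yasuda conjectured in their work on Igusa's conjectures for exponential sums. We obtain it with an optimal remainder depending on the multiplicity, and we determine when equality holds.

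The inequality follows from a term-by-term comparison that is valid in every characteristic and for critical loci of any dimension. This also gives a sharp version for non-isolated singularities, and a lower bound for the age of a symmetry that rescales the polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\in \C[x_1,\dots,x_n]$ be weighted homogeneous of degree $d$ for positive integer weights $w_1,\dots,w_n$, and put $q_i=w_i/d$. If $g$ has an isolated singular point at the origin, the numbers $q_i$ determine its spectrum \cite{Ste}. In particular, its minimal exponent is
\[\widetilde\alpha(g)=q_1+\dots+q_n.\]

Exponents of this kind appear in Igusa's conjecture \cite{Igu}, which predicts bounds for exponential sums modulo prime powers that are uniform in the prime. Known cases include polynomials that are non-degenerate for their Newton polyhedron \cite{DS,Clu} and hypersurfaces with non-rational singularities \cite{CMN}. Weighted homogeneous polynomials with isolated singularities were recently studied by Nguyen and Yasuda \cite{NY}. They were led to conjecture an inequality between the $q_i$ and the fractional parts $\{w_i/e\}$, for every positive integer $e$ \cite[Conj.~5.22]{NY}. They show that if it holds for $g$, then so does \cite[Conj.~2.32]{NY}.

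The purpose of this note is to prove that inequality. Given $e\geq 1$, we write
\[
\theta=\frac de+\Big\lfloor 1-\frac de\Big\rfloor,
\qquad
I_e=\{\,i \mid e\nmid w_i \text{ and } e\nmid d-w_i\,\}.
\]
Thus $\theta$ is the representative of $d/e$ modulo $\Z$ in $(0,1]$. The weights are not assumed to be coprime. Throughout, an isolated singularity is a singular point, so that $g$ has no linear terms.

\begin{thm}\label{thm-main}
Assume that $g$ has an isolated singularity at the origin. Then for every positive integer $e$ we have
\begin{equation}\label{eq-NY}
\sum_{i\in I_e}\Big\{\frac{w_i}{e}\Big\}\ \geq\ \theta\sum_{i\in I_e}\frac{w_i}{d}.
\end{equation}
More precisely, if $m\geq 2$ is the multiplicity of $g$, then
\begin{equation}\label{eq-refined}
\sum_{i\in I_e}\Big(\Big\{\frac{w_i}{e}\Big\}-\theta q_i\Big)
\ \geq\ \frac{m-2}{m}\sum_{i\in I_e}\Big|\Big\{\frac{w_i}{e}\Big\}-\theta q_i\Big|.
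\end{equation}
\end{thm}

Inequality \eqref{eq-NY} is the conjecture of Nguyen and Yasuda. It does not hold term by term, and the constant in \eqref{eq-refined} is optimal for every $m$ (see Example \ref{eg-sharp}).

\begin{rmk}\label{rmk-known}
When $e$ divides $d$, inequality \eqref{eq-NY} follows from a known property of the minimal exponent. By \cite[Prop.~2.1]{CDM}, if a function is singular at the origin and has order at least $1$ for some positive weights, then its minimal exponent is at most the sum of those weights. One applies this to the weights $\{w_i/e\}$ for $i\in I_e$ and $q_i$ for $i\notin I_e$.

When $e\nmid d$, the variables with $e\mid d-w_i$ are also omitted from the sum. A monomial of degree at least two in these variables need not satisfy the corresponding order condition, so a different argument is required.
\end{rmk}

We deduce Theorem \ref{thm-main} from a statement about individual terms: each negative term on the left of \eqref{eq-refined} is offset by its own positive term, at least $m-1$ times as large. For this, the only property of the numbers $\{w_i/e\}$ that matters is the following.

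\begin{defi}\label{defi-compatible}
A pair $(a,\theta)\in[0,1)^n\times(0,1]$ is \emph{compatible} with $g$ if $\alpha\cdot a\equiv\theta \pmod{\Z}$ for every monomial $x^\alpha$ occurring in $g$. For such a pair, we put
\[
\delta_i=a_i-\theta q_i,\qquad A=\{\,i\mid 0<a_i<\theta\,\}.
\]
\end{defi}

\begin{thm}\label{thm-matching}
Let $g$ be a non-zero weighted homogeneous polynomial over an algebraically closed field of any characteristic. Assume that $g$ has multiplicity $m\geq 2$, and let $s$ be the dimension of its critical locus. Let $(a,\theta)$ be compatible with $g$. List the positive and the negative values of $\delta_i$ for $i\in A$, with repetitions, as
\[
b_1\geq\dots\geq b_u>0\qquad\text{and}\qquad -c_1\leq\dots\leq-c_v<0 .
\]
Then $u\geq v-s$, and
\[
b_j\geq (m-1)\,c_{j+s}\qquad\text{for } 1\leq j\leq v-s.
\]
\end{thm}

This allows us to describe the case of equality.

\begin{cor}\label{cor-equality}
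In the setting of Theorem \ref{thm-main}, put $h=\lceil d/e\rceil-1$.
\begin{enumerate}
\item Equality holds in \eqref{eq-NY} if and only if $\{w_i/e\}<\theta$ for all $i\in I_e$ and the multiset of numbers $\{w_i/e\}-\theta q_i$, $i\in I_e$, is symmetric about $0$.
\item If $m\geq 3$, equality holds in \eqref{eq-NY} if and only if every index $i$ satisfies at least one of
\[
e\mid w_i,\qquad e\mid d-w_i,\qquad d\mid hw_i .
\]
\end{enumerate}
\end{cor}

For non-isolated singularities, \eqref{eq-NY} can fail. The next corollary shows that it is enough to discard one weight on the right for each dimension of the critical locus. This correction is asymptotically sharp for every $s$ (see Example \ref{eg-nonisolated}).

\begin{cor}\label{cor-nonisolated}
Let $g$ and $s$ be as in Theorem \ref{thm-matching}, and assume that $w_i\leq d$ for all $i$. For $e\geq 1$, let $Q_s$ be the sum of the $s$ largest numbers $q_i$ with $i\in I_e$, or of all of them if $|I_e|<s$. Then
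\[
\sum_{i\in I_e}\Big\{\frac{w_i}{e}\Big\}\ \geq\ \theta\Big(\sum_{i\in I_e}q_i-Q_s\Big).
\]
\end{cor}

Finally, the inequality extends from roots of unity in the weighted $\C^*$-action to other symmetries. Recall that the age of a finite order linear map with eigenvalues $\exp(2\pi\sqrt{-1}\,a_i)$, where $0\leq a_i<1$, is $\sum_i a_i$.

\begin{cor}\label{cor-age}
Let $g$ be as in Theorem \ref{thm-main}, and let $q$ be the diagonal matrix with entries $q_i$. Let $\sigma\in {\rm GL}_n(\C)$ have finite order and commute with $q$. Assume that $g\circ\sigma=\zeta g$, where $\zeta=\exp(2\pi\sqrt{-1}\,\theta)$ and $0<\theta\leq 1$. If $W\subseteq\C^n$ is the sum of the eigenspaces of $\sigma$ for eigenvalues other than $1$ and $\zeta$, then
\[
\age(\sigma\vert_W)\ \geq\ \theta\cdot{\rm tr}(q\vert_W).
\]
\end{cor}

The proofs are elementary. They use the dimension count on coordinate subspaces that underlies the classical criterion for a weight system to admit an isolated singularity \cite{Kou,KS,IF}. The additional point is the choice of subspace. On a subspace spanned by coordinates $i\in A$ with $\delta_i<0$, the congruences of Definition \ref{defi-compatible} become equalities for all monomials that contribute to the restricted gradient. This keeps the omitted variables out of the count.

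\medskip
\noindent\textbf{Outline.} Section \ref{sec-prelim} records the dimension count and restates the conjecture in terms of compatible pairs. Section \ref{sec-proofs} proves the theorems and corollaries. Section \ref{sec-examples} gives examples showing that the bounds are sharp.

\section{Preliminaries}\label{sec-prelim}

In this section, $K$ is an algebraically closed field and $g\in K[x_1,\dots,x_n]$ is a non-zero weighted homogeneous polynomial of multiplicity $m\geq2$. Thus every monomial $x^\alpha$ of $g$ satisfies
\begin{equation}\label{eq-monomials}
\sum_i\alpha_iq_i=1\qquad\text{and}\qquad |\alpha|=\sum_i\alpha_i\geq m .
\end{equation}
We abbreviate $\sum_i\alpha_iq_i$ to $\alpha\cdot q$, and use the same notation for $a$ and $\delta$.

\subsection{Restricting the gradient to coordinate subspaces}
The critical locus of $g$ is
\[\Crit(g)=V(\de_1g,\dots,\de_ng)\subseteq\A^n.\]
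It contains the origin, and we let $s$ denote its dimension. In characteristic zero, Euler's identity shows that $\Crit(g)$ is the singular locus of the hypersurface $g=0$. As it is stable under the weighted action, the origin is then an isolated singularity if and only if $s=0$.

For $J\subseteq\{1,\dots,n\}$, let $N(J)$ be the set of indices $k$ such that $g$ contains a monomial $x^\alpha x_k$ with $\alpha$ supported on $J$. We allow $k\in J$. For $s=0$, the next lemma is the necessary condition in \cite{Kou,KS,IF}. We include the proof for completeness.

\begin{lem}\label{lem-count}
For every $J$, we have $|N(J)|\geq |J|-s$.
\end{lem}

\begin{proof}
Let $L\subseteq \A^n$ be defined by $x_i=0$ for $i\notin J$, so that $\dim L=|J|$. If a monomial $x^\alpha$ occurs in $(\de_kg)\vert_L$, then $\alpha$ is supported on $J$ and $x^\alpha x_k$ occurs in $g$. Hence $(\de_kg)\vert_L=0$ for $k\notin N(J)$.

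It follows that $\Crit(g)\cap L$ is cut out in $L$ by $|N(J)|$ equations. It is non-empty, since it contains the origin. By Krull's height theorem,
\[
s\geq\dim(\Crit(g)\cap L)\geq |J|-|N(J)|.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk-weights}
If $s=0$, then $q_i<1$ for all $i$. Indeed, Lemma \ref{lem-count} for $J=\{i\}$ gives a monomial $x_i^\ell x_k$ of $g$. By \eqref{eq-monomials}, we have $\ell\geq1$ and $\ell q_i+q_k=1$.
\end{rmk}

\subsection{Compatible pairs}
Given a compatible pair $(a,\theta)$, we put
\[
B=\{\,i\mid a_i>\theta\,\},\qquad I=A\sqcup B=\{\,i\mid a_i\neq0,\ a_i\neq\theta\,\}.
\]
The indices in $B$ contribute positively:
\begin{equation}\label{eq-B}
\delta_i>\theta(1-q_i)\geq 0\qquad\text{if } i\in B \text{ and } q_i\leq 1 .
\end{equation}

\begin{lem}\label{lem-translate}
Let $e\geq1$, $a_i=\{w_i/e\}$ and $\theta=d/e+\lfloor 1-d/e\rfloor$. Then $(a,\theta)$ is compatible with $g$, and $I=I_e$.
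\end{lem}

\begin{proof}
For a monomial $x^\alpha$ of $g$, we have modulo $\Z$
\[
\alpha\cdot a\equiv \sum_i\alpha_i\frac{w_i}{e}=\frac de\equiv\theta .
\]
Next, $e\mid w_i$ if and only if $a_i=0$. Similarly, $e\mid d-w_i$ if and only if $a_i\equiv\theta\pmod\Z$. The last condition means $a_i=\theta$ when $\theta<1$, and $a_i=0$ when $\theta=1$. In both cases, $I_e=I$.
\end{proof}

\section{Proofs}\label{sec-proofs}

We begin with the lemma that turns congruences into equalities. We keep the notation of Section \ref{sec-prelim}.

\begin{lem}\label{lem-key}
Let $(a,\theta)$ be compatible with $g$ and let $\tau>0$. Suppose that $J\subseteq A$ and that $\delta_i\leq-\tau$ for all $i\in J$. Then every $k\in N(J)$ satisfies
\[
k\in A\qquad\text{and}\qquad \delta_k\geq(m-1)\tau .
\]
\end{lem}

\begin{proof}
Choose a monomial $x^\alpha x_k$ of $g$ with $\alpha$ supported on $J$. By \eqref{eq-monomials},
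\[
|\alpha|\geq m-1\geq1\qquad\text{and}\qquad \alpha\cdot q=1-q_k<1 .
\]
Since $a_i>0$ for $i\in J$, we have $\alpha\cdot a>0$. On the other hand,
\begin{equation}\label{eq-negative}
\alpha\cdot a-\theta\,(\alpha\cdot q)=\alpha\cdot\delta\leq-(m-1)\tau<0 .
\end{equation}
Hence $0<\alpha\cdot a<\theta$, and so
\[
0<\theta-\alpha\cdot a<\theta\leq 1 .
\]

Compatibility, applied to $x^\alpha x_k$, gives $a_k\equiv\theta-\alpha\cdot a\pmod\Z$. Both sides lie in $[0,1)$, so they are equal. In particular $0<a_k<\theta$, which means that $k\in A$. Moreover,
\[
\delta_k=(\theta-\alpha\cdot a)-\theta\,(1-\alpha\cdot q)=-\alpha\cdot\delta ,
\]
and this is at least $(m-1)\tau$ by \eqref{eq-negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-matching}]
There is nothing to prove if $v\leq s$. Otherwise, fix $1\leq j\leq v-s$. Let $J\subseteq A$ consist of the $j+s$ indices corresponding to $-c_1,\dots,-c_{j+s}$, and put $\tau=c_{j+s}$.

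By Lemma \ref{lem-count}, the set $N(J)$ has at least $j$ elements. By Lemma \ref{lem-key}, each $k\in N(J)$ lies in $A$ and satisfies $\delta_k\geq(m-1)c_{j+s}>0$. Therefore $u\geq j$ and $b_j\geq(m-1)c_{j+s}$. Taking $j=v-s$ gives $u\geq v-s$.
\end{proof}

We will use the following consequence for isolated critical points.

\begin{lem}\label{lem-sum}
If $s=0$, then every compatible pair satisfies
\[
\sum_{i\in I}\delta_i\geq\frac{m-2}{m}\sum_{i\in I}|\delta_i| .
\]
\end{lem}

\begin{proof}
By Remark \ref{rmk-weights} and \eqref{eq-B}, we have $\delta_i>0$ for $i\in B$. Put
\[
S_+=\sum_{j=1}^ub_j+\sum_{i\in B}\delta_i,\qquad S_-=\sum_{j=1}^vc_j .
\]
Then $\sum_{i\in I}\delta_i=S_+-S_-$ and $\sum_{i\in I}|\delta_i|=S_++S_-$. Theorem \ref{thm-matching} gives $S_+\geq(m-1)S_-$. Consequently,
\[
m(S_+-S_-)-(m-2)(S_++S_-)=2\big(S_+-(m-1)S_-\big)\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
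We have $s=0$. Applying Lemma \ref{lem-sum} to the pair in Lemma \ref{lem-translate} gives \eqref{eq-refined}. Since $m\geq 2$, its right hand side is non-negative, and \eqref{eq-NY} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-equality}]
We use the pair in Lemma \ref{lem-translate}. As $u\geq v$, the difference between the two sides of \eqref{eq-NY} is
\[
\sum_{j=1}^v(b_j-c_j)+\sum_{j=v+1}^ub_j+\sum_{i\in B}\delta_i .
\]
The terms of the first sum are non-negative by Theorem \ref{thm-matching}, and those of the other two sums are positive. So the total vanishes if and only if $B=\varnothing$, $u=v$ and $b_j=c_j$ for all $j$. This proves (1).

Now let $m\geq3$. By \eqref{eq-refined}, equality holds in \eqref{eq-NY} if and only if $\delta_i=0$ for all $i\in I_e$. Since $\theta=d/e-h$, we have
\[
\frac{w_i}{e}=\theta q_i+\frac{hw_i}{d}.
\]
Moreover, $0<\theta q_i<1$ by Remark \ref{rmk-weights}. Thus $\{w_i/e\}=\theta q_i$ if and only if $d\mid hw_i$, which proves (2).
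\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-nonisolated}]
We again use the pair in Lemma \ref{lem-translate}. By \eqref{eq-B}, the indices in $B$ contribute positively to $\sum_{i\in I_e}\delta_i$. By Theorem \ref{thm-matching}, we have $\sum_jb_j\geq\sum_{j>s}c_j$. Therefore
\[
\sum_{i\in I_e}\delta_i\geq-\sum_{j=1}^{\min(s,v)}c_j .
\]
The numbers $c_j$ correspond to distinct indices $i\in A\subseteq I_e$, and for the corresponding index we have $c_j=\theta q_i-a_i<\theta q_i$. So the right hand side is at least $-\theta Q_s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-age}]
The matrices $\sigma$ and $q$ are diagonalizable and commute. After a linear change of coordinates within each eigenspace of $q$, we may assume that $\sigma$ is diagonal, with entries $\exp(2\pi\sqrt{-1}\,a_i)$ and $0\leq a_i<1$. This change preserves the hypotheses on $g$.

The relation $g\circ\sigma=\zeta g$ now says that $(a,\theta)$ is compatible with $g$. The space $W$ is spanned by the coordinate vectors with indices in $I$. Hence
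\[
\age(\sigma\vert_W)-\theta\cdot{\rm tr}(q\vert_W)=\sum_{i\in I}\delta_i,
\]
which is non-negative by Lemma \ref{lem-sum}.
\end{proof}

\begin{rmk}
The argument does not use that the one-form $dg$ is closed. Let $\eta=\sum_k g_k\,dx_k$, where each $g_k$ is weighted homogeneous of degree $d-w_k$ and vanishes at the origin to order at least $m-1\geq 1$. Replace the monomials of $g$ by the monomials of the products $x_kg_k$, and replace $\Crit(g)$ by the zero locus of $\eta$. Then Lemmas \ref{lem-count}, \ref{lem-translate} and \ref{lem-key} hold with the same proofs. In particular, \eqref{eq-refined} holds whenever such a form has an isolated zero.
\end{rmk}

\section{Examples}\label{sec-examples}

In this section we work over $\C$.

\begin{eg}
For $g=x_1^{m_1}+\dots+x_n^{m_n}$ with all $m_i\geq 2$, the inequality holds term by term. Indeed, if $a_i>0$, then $m_ia_i$ is positive and congruent to $\theta$. Hence $a_i\geq\theta/m_i=\theta q_i$.
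\end{eg}

\begin{eg}\label{eg-sharp}
Let $m\geq2$ and $g=x^{m-1}y+y^{m+1}$. This polynomial has an isolated singularity of multiplicity $m$. Take
\[
(w_x,w_y)=(m^2,\,m^2-m),\qquad d=m(m^2-1),\qquad e=m+1 .
\]
Then $\theta=1$, both indices lie in $I_e$, and
\[
(a_x,a_y)=\Big(\frac1{m+1},\frac2{m+1}\Big),\qquad
(q_x,q_y)=\Big(\frac{m}{m^2-1},\frac1{m+1}\Big).
\]
We find
\[
\delta_x=-\frac1{m^2-1},\qquad \delta_y=\frac1{m+1}=(m-1)|\delta_x| .
\]
So one term is negative, and equality holds in Theorem \ref{thm-matching} and in \eqref{eq-refined}.
\end{eg}

\begin{eg}
The same happens outside the case of Remark \ref{rmk-known}. For $g=x^2y+y^4$, take weights $(21,14)$, $d=56$ and $e=10$. Then
\[
\theta=\frac35,\qquad (a_x,a_y)=\Big(\frac1{10},\frac25\Big),\qquad
(\delta_x,\delta_y)=\Big(-\frac18,\frac14\Big).
\]
Both sides of \eqref{eq-refined} are equal to $1/8$.
\end{eg}

\begin{eg}\label{eg-nonisolated}
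Let $s\geq1$, $M\geq2$ and $g=\sum_{j=1}^sx_jy_j^M$. The critical locus is $y_1=\dots=y_s=0$, which has dimension $s$. Give each $x_j$ weight $M+2$ and each $y_j$ weight $1$, so that $d=2M+2$. Take $e=M+1$.

Then $\theta=1$, all $2s$ indices lie in $I_e$, and every fractional part equals $1/(M+1)$. Thus
\[
\sum_{i\in I_e}\Big\{\frac{w_i}{e}\Big\}-\sum_{i\in I_e}q_i
=-\frac{s(M-1)}{2M+2}
=-\frac{M-1}{M+2}\,Q_s .
\]
In particular, \eqref{eq-NY} fails. Letting $M\to\infty$ shows that, for every $s\geq 1$, the coefficient of $Q_s$ in Corollary \ref{cor-nonisolated} cannot be decreased.
\end{eg}

\end{document}
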